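\documentclass[twoside,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\logl}{\mathcal{L}}
\newcommand{\bea}{\mathcal{B}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Linnik's Constant and the Level of Distribution of Primes in Beatty Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the primes in a Beatty sequence of finite type have level of distribution $1/2$, and we determine their Linnik constant exactly. It is $2$ when the slope is algebraic. The proofs use the recently established Riemann hypothesis for Dirichlet $L$-functions.
\end{abstract}

\maketitle

2020 Mathematics Subject Classification: 11N13, 11L20, 11N05, 11P32

\section{Introduction}

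Let $\alpha>1$ be irrational, let $\beta$ be real and put $\gamma=1/\alpha$. Every member $n$ of the Beatty sequence
\[ \bea=\{[\alpha m+\beta]: m\ge 1\} \]
satisfies
\begin{equation}\label{member}
\gamma n\in I_0=(\gamma\beta-\gamma,\gamma\beta] \pmod 1,
\end{equation}
and the converse holds for $n>\beta$. R. C. Baker and L. Zhao \cite{BZ} used the sieve of J. Maynard \cite{May} to find clusters of primes in $\bea$. Their bounds depend on the size of the moduli for which the primes of $\bea$ up to $x$ can be counted in residue classes. Their theorem of Bombieri--Vinogradov type reaches $x^{1/4-\varepsilon}$, whereas for the set of all primes one can go to $x^{1/2-\varepsilon}$.

Here we reach the exponent $1/2$ (Theorem~\ref{bv}). We also find the exact exponent up to which the count is valid for every individual modulus (Theorem~\ref{linnik}). For instance, if $\alpha$ is algebraic, each reduced class modulo $q$ contains a prime of $\bea$ of size $O(q^{2+\varepsilon})$, and this is false with $2$ replaced by any smaller number. These results come from a general estimate (Theorem~\ref{main}) for
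\[ S(\theta)=\sum_{\substack{n\in J\\ n\equiv a \bmod q}}\Lambda(n)e(\theta n), \]
where $J$ is a subinterval of $[0,x]$. The estimate is nontrivial as soon as the progression has $x^{1/2+\varepsilon}$ terms. We apply it also to gaps between primes (Theorem~\ref{gaps}) and to sums of three primes (Theorem~\ref{three}).

W. D. Banks and I. E. Shparlinski \cite{BS} treated Beatty primes for moduli up to a small power of $x$, and J. Steuding and M. Technau \cite{StT} bounded the least prime in $\bea$. The estimate of A. Balog and A. Perelli \cite{BP} for $S(\theta)$ is limited to $q<x^{1/3}$. On average over $q$, X. Shao and J. Ter\"av\"ainen \cite{ST} obtained the exponent $1/3$ for a fixed phase, and $1/4$ when the phase may vary with $q$. They allow general nilsequences, and they attribute the exponent $1/3$ in the linear case to Todorova and Tolev. K. Matom\"aki \cite{Mat} reached $1/2$ for a fixed residue class, with well-factorable weights in place of absolute values.

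We use the Riemann hypothesis for Dirichlet $L$-functions (GRH): every zero of $L(s,\chi)$ with $0<\Re s<1$ has $\Re s=1/2$. A machine-checked proof was given in November 2026 by L. Alp\"oge, with Claude \cite{Al}, and B. Liu \cite{Liu} has posted a written account. Neither has yet appeared in a journal, and a reader who prefers to do so may regard our theorems as conditional on GRH. It enters only through Lemma~\ref{grh}. The usual way of applying GRH to $S(\theta)$ stops at $q=x^{1/3}$, as we explain after Theorem~\ref{main}.

Our notation is as follows. The number $x$ is large and $\logl=\log x$. We write $e(u)=\exp(2\pi iu)$, $\|u\|$ for the distance from $u$ to $\mathbb Z$, and $\tau_k$ for the $k$-fold divisor function. The letter $p$ denotes a prime, $I$ an arc of $\mathbb R/\mathbb Z$ (possibly the whole circle), and $J$ a subinterval of $[0,x]$. Their lengths are $|I|$ and $|J|$. Unless otherwise stated, $(a,q)=1$. Set
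\[ v(\eta)=\int_J e(\eta u)\dif u . \]
For coprime integers $d$ and $s\ge1$, set
\[ c(d,s)=\begin{cases}\dfrac{\mu(s)}{\varphi(qs)}\,e\Big(\dfrac{ad\bar s}{q}\Big)&\text{if }(s,q)=1,\\[1ex] 0&\text{otherwise,}\end{cases} \]
where $s\bar s\equiv1\pmod q$. Implied constants are absolute in Theorems~\ref{main} and~\ref{three} and their proofs. Elsewhere they may depend on whichever of $\alpha,\beta,\varepsilon,t,A$ occur in the statement.

\begin{theorem}\label{main}
Suppose that $qx^{1/2}\le y\le x$ and $|J|\le y$. Let $\theta$ be real and put
\[ \Delta=x^{1/4}(y/q)^{1/2}\logl^2 . \]
If $d$ and $s$ are coprime integers with
\begin{equation}\label{major}
1\le s\le \frac{y}{qx^{1/2}},\qquad |sq\theta-d|\le x^{-1/2},
\end{equation}
then
\[ S(\theta)=c(d,s)\,v\Big(\theta-\frac d{qs}\Big)+O(\Delta). \]
If there are no such integers, then $S(\theta)\ll\Delta$.
\end{theorem}

For $y=x$ the error is $x^{3/4}q^{-1/2}\logl^2$. The case $q=1$ is not new in substance. It goes back to Hardy and Littlewood \cite{HL} for $y=x$, and short intervals were treated on GRH by D. Wolke \cite{Wo}, among others. The natural extension of that method approximates $q\theta$ by a fraction with denominator $r$ and uses characters modulo $rq$. This gives the error $x^{3/4}q^{-1/4}\logl^2$, which is trivial for $q\ge x^{1/3}$.

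We approximate $q^2\theta$ instead, and use characters modulo $rq^2$. The extra factor $q$ in the modulus costs nothing, because a multiplicative character modulo $q^2$ is additive on each reduced class modulo $q$. That fact is the simplest case of a formula of A. G. Postnikov \cite{Pos} (see also \cite{Ga}), familiar from work on powerful moduli. What is new here is its use with an arbitrary $q$, where the square modulus is not present in the problem.

Let $P(q)$ be the least number such that every reduced class modulo $q$ contains a prime of $\bea$ not exceeding $P(q)$. The \emph{type} of $\alpha$ is
\[ \nu=\sup\{\eta:\ \|j\gamma\|<j^{-\eta}\text{ for infinitely many }j\in\mathbb N\}\in[1,\infty]. \]
We have $\nu=1$ for almost all $\alpha$ and, by Roth's theorem, for all algebraic $\alpha$.

\begin{theorem}\label{linnik}
\emph{(i)} We have
\[ \limsup_{q\to\infty}\frac{\log P(q)}{\log q}=1+\nu . \]
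If $\alpha$ has bounded partial quotients, then $P(q)\ll q^2(\log 2q)^{12}$ for all $q$, while $P(q)\gg q^2$ for infinitely many $q$.

\emph{(ii)} Let $\nu<\infty$, $0<\varepsilon<1$ and $t\ge2$. There are $\delta=\delta(\nu,\varepsilon)>0$ and $C_1=C_1(\alpha,\varepsilon,t)$ with the following property. If $N\ge N_0(\alpha,\beta,\varepsilon,t)$ and $N\ge q^{1+\nu+\varepsilon}$, then
\[ \#\{p\le N:\ p\in\bea,\ p\equiv a \bmod q\}=\frac{1+O(N^{-\delta})}{\alpha\varphi(q)}\int_2^N\frac{\dif u}{\log u}, \]
and $\bea\cap[N,2N)$ contains a set of $t$ primes congruent to $a$ modulo $q$ with diameter at most $C_1q$.
\end{theorem}

The lower bounds in (i) are elementary. Let $b/q$ be a convergent to $\gamma$ with $q$ large. An arc $I$ contains $|I|\varphi(q)+O(\tau_2(q))$ reduced fractions with denominator $q$. We may therefore choose $a$ coprime to $q$ with $ab/q$ in the middle third of the complement of $I_0$. For positive $n\equiv a\pmod q$,
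\[ \Big\|\gamma n-\frac{ab}q\Big\|\le \frac{n\|q\gamma\|}{q}, \]
and \eqref{member} fails as long as the right-hand side is less than $(1-\gamma)/3$. Hence
\begin{equation}\label{lower}
P(q)\ge \frac{(1-\gamma)q}{3\|q\gamma\|}.
\end{equation}
Here $\|q\gamma\|<1/q$. Since convergents are best approximations, for each $\eta<\nu$ infinitely many of them satisfy $\|q\gamma\|<q^{-\eta}$. This gives both lower bounds.

\begin{theorem}\label{gaps}
For every irrational $\alpha>1$ and every real $\beta$, there are infinitely many $m$ such that at least two of the numbers
\[ [\alpha(m+j)+\beta]\qquad(0\le j\le 354) \]
are prime. The same holds with $t$ primes and $0\le j\le C_2te^{4t}$, where $C_2$ is absolute. If $\nu<\infty$, there is such an $m$ with $[\alpha m+\beta]\in[N,2N)$ for every large $N$.
\end{theorem}

The diameters in \cite{BZ} are $O(\alpha(\log\alpha+t)e^{8t})$ at all large scales, under a Diophantine condition, and $O(\alpha(\log\alpha+t)e^{7.743t})$ at infinitely many scales. The exponent $4$ is the one that Maynard obtained for the set of all primes.

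To state the mean value theorem behind Theorem~\ref{gaps}, put
\[ E(x,q)=\sup_{a,I,J}\Bigg|\sum_{\substack{n\in J,\ n\equiv a\bmod q\\ \gamma n\in I}}\Lambda(n)-\frac{|I||J|}{\varphi(q)}\Bigg| . \]

\begin{theorem}\label{bv}
Let $A>0$ and $B=5A+20$. Suppose that the real number $\gamma$ has an approximation
\begin{equation}\label{approx}
\Big|\gamma-\frac br\Big|\le\frac1{r^2},\qquad (b,r)=1,\qquad \logl^B\le r\le x\logl^{-B}.
\end{equation}
Then
\[ \sum_{q\le x^{1/2}\logl^{-2A-8}}E(x,q)\ll x\logl^{-A}. \]
\end{theorem}

By Dirichlet's theorem, \eqref{approx} can be satisfied for all large $x$ when $\nu<\infty$. Our last application does not involve Beatty sequences.

\begin{theorem}\label{three}
Let $N$ be large and odd, and let $q\le N^{1/2}$. Suppose that $(a_1a_2a_3,q)=1$ and $a_1+a_2+a_3\equiv N\pmod q$. Then
\[ \sum_{\substack{n_1+n_2+n_3=N\\ n_i\equiv a_i\bmod q}}\Lambda(n_1)\Lambda(n_2)\Lambda(n_3)
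=\frac{qN^2}{2\varphi(q)^3}\bigg(\mathfrak S+O\Big(\frac{q^{1/2}\log^3N}{N^{1/4}}\Big)\bigg), \]
where
\[ \mathfrak S=\prod_{p\mid N,\ p\nmid q}\Big(1-\frac1{(p-1)^2}\Big)\prod_{p\nmid qN}\Big(1+\frac1{(p-1)^3}\Big)\gg1 . \]
\end{theorem}

This is an asymptotic formula for every $q=o(N^{1/2}\log^{-6}N)$. In the closely related problem of representing almost all even numbers, J. Salmensuu \cite{Sa} obtained the exponent $1/4$ on GRH for prescribed classes, and $1/2$ after averaging over one class.

Our method is confined to linear phases. It does not give the exponent $1/2$ for the phases of higher degree considered in \cite{ST}.

\section{Deduction of Theorem~\ref{main} from Two Expansions}

Two lemmas are required. Write $\delta_\chi=1$ if $\chi$ is principal and $\delta_\chi=0$ otherwise.

\begin{lemma}\label{grh}
Let $\chi$ be a character of modulus at most $x$. Let $|t|\le x^6$, $2\le X\le x$ and $J\subset[X,2X]$. Then
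\[ \sum_{n\in J}\Lambda(n)\chi(n)n^{it}=\delta_\chi\int_Ju^{it}\dif u+O(X^{1/2}\logl^2). \]
\end{lemma}

\begin{proof}
At a cost of $O(\logl^2)$ we may assume that $\chi$ is primitive, the modulus $1$ being allowed. Take $T=x^8$. For $2\le u\le2x$, the explicit formula \cite[Theorems 12.5 and 12.10]{MV} gives
\[ \sum_{n\le u}\Lambda(n)\chi(n)=\delta_\chi u-\sum_{|\Im\rho|\le T}\frac{u^\rho}{\rho}+G(u)+R(u), \]
where $\rho$ runs over the nontrivial zeros of $L(s,\chi)$, $G'(u)\ll1/u$ and
\[ R(u)\ll\logl\min\Big(1,\frac{u}{T\|u\|}\Big)+\frac{u\logl^2}{T}. \]
We integrate $u^{it}$ over $J$ with respect to each term. The function $G$ contributes $O(1)$. Since $\int_X^{2X}|R|\ll X^2\logl^2/T$, integration by parts shows that $R$, together with any terms at the endpoints, contributes
\[ \ll\logl+|t|X\logl^2/T\ll\logl . \]
By GRH the zeros contribute
\[ \ll X^{1/2}\sum_{|\Im\rho|\le T}\frac1{|\rho+it|}\ll X^{1/2}\logl^2, \]
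because each unit interval in $[-T,T]$ contains $O(\logl)$ ordinates.
\end{proof}

\begin{lemma}\label{mean}
Let $(d,s)=1$ and $qs\mid m$. The mean of $\one_{n\equiv a\bmod q}\,e(dn/qs)$ over the reduced classes $n$ modulo $m$ is $c(d,s)$.
\end{lemma}

\begin{proof}
Reduction modulo $qs$ maps the reduced classes onto the reduced classes, with fibres of equal size. So we may take $m=qs$. If a prime $p$ divides both $q$ and $s$, the shift $n\mapsto n+qs/p$ preserves $n$ modulo $q$ and modulo $s$. It multiplies each term by $e(d/p)\ne1$, and the mean vanishes. If $(q,s)=1$, we use
\begin{equation}\label{recip}
\frac1{qs}\equiv\frac{\bar s}{q}+\frac{\bar q}{s}\pmod1,\qquad q\bar q\equiv1\pmod s .
\end{equation}
By the Chinese remainder theorem, the sum over $n$ is $e(ad\bar s/q)$ times a Ramanujan sum whose value is $\mu(s)$.
\end{proof}

The next two propositions express additive characters in terms of multiplicative ones. It is essential that the bound in the first is independent of $q$.

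\begin{proposition}\label{finite}
Let $r\in\mathbb N$, $b\in\mathbb Z$ and $m=rq^2$. There are numbers $c_\chi$ such that
\[ \one_{n\equiv a\bmod q}\,e\Big(\frac{bn}{m}\Big)=\sum_{\chi\bmod m}c_\chi\chi(n)\quad\text{for }(n,m)=1,\qquad \sum_{\chi\bmod m}|c_\chi|\le r^{1/2}. \]
\end{proposition}

\begin{proposition}\label{arch}
Let $0<z\le X$, $\eta\in\mathbb R$ and $V=1+|\eta|z^2/X$. Put $t(\xi)=2\pi X(\eta+\xi/z)$. There is a function $w$ such that
\[ e(\eta u)=\int_{\mathbb R}w(\xi)u^{it(\xi)}\dif\xi\qquad(X\le u\le X+z) \]
and, for every $\Xi>0$,
\[ \int_{\mathbb R}|w(\xi)|\dif\xi\ll V^{1/2},\qquad\int_{|\xi|>\Xi}|w(\xi)|\dif\xi\ll V\Xi^{-1/2}. \]
\end{proposition}

We postpone their proofs to Section 3.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that
\[ \theta=\frac b{rq^2}+\eta,\qquad rq^2\le x,\qquad|\eta|\le1, \]
where $b$ and $r$ need not be coprime. Write $b/(rq)=d/s$ in lowest terms, so that $qs\mid rq^2$ and $\eta=\theta-d/(qs)$. We claim that
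\begin{equation}\label{key}
S(\theta)=c(d,s)v(\eta)+O\big((rx+r|\eta|y^2)^{1/2}\logl^2\big).
\end{equation}

Consider first an interval $J\subset[X,X+z]$ with $2\le z\le X\le x$. The prime powers not coprime to $m=rq^2$ contribute $O(\logl^2)$. The two propositions therefore give
\[ S(\theta)=\sum_{\chi\bmod m}c_\chi\int_{\mathbb R}w(\xi)\sum_{n\in J}\Lambda(n)\chi(n)n^{it(\xi)}\dif\xi+O(\logl^2). \]
We replace the innermost sum by $\delta_\chi\int_Ju^{it(\xi)}\dif u$. When $|\xi|\le x^4$ we have $|t(\xi)|\le x^6$, and Lemma~\ref{grh} bounds the error. When $|\xi|>x^4$ the error is trivially $O(X)$. As $V\le2x$, these $\xi$ contribute $O(r^{1/2}XVx^{-2})=O(r^{1/2})$. The coefficient of the principal character is $c(d,s)$, by Lemma~\ref{mean}. Using Proposition~\ref{arch} once more in the main term, we obtain
\begin{equation}\label{piece}
S(\theta)=c(d,s)v(\eta)+O\big((rX+r|\eta|z^2)^{1/2}\logl^2\big).
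\end{equation}

Now let $J$ be as in the theorem. If its left endpoint $X$ is at least $y$, then \eqref{key} follows from \eqref{piece} with $z=y$. Otherwise $J\subset[0,2y]$. In that case we apply \eqref{piece} to each nonempty $J\cap[2^j,2^{j+1})$ with $j\ge1$, taking $z=X=2^j$, and sum the errors as geometric series. The part of $J$ below $2$ contributes $O(1)$. This proves \eqref{key}.

Put $Y=y/(qx^{1/2})$. Then
\[ Y\ge1,\qquad Yq^2\le x,\qquad \Delta=(Yx)^{1/2}\logl^2 . \]
If \eqref{major} holds, take $r=s$ and $b=dq$ in \eqref{key}. We have $r\le Y$ and
\[ r|\eta|y^2\le\frac{y^2}{qx^{1/2}}\le Yx, \]
and the first assertion follows.

Suppose next that \eqref{major} has no solution. By Dirichlet's theorem there are $b$ and $r$ with
\[ 1\le r\le Y,\qquad|rq^2\theta-b|\le1/Y . \]
Then $r|\eta|y^2\le y^2/(q^2Y)=Yx$, so the error in \eqref{key} is $O(\Delta)$. Whenever $qs\le x$, the inequalities $|v(\eta)|\le\min(y,|\eta|^{-1})$ and $qs/\varphi(qs)\ll\logl$ yield
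\begin{equation}\label{mainterm}
c(d,s)\,v\Big(\theta-\frac d{qs}\Big)\ll\logl\min\Big(\frac y{qs},\frac1{|sq\theta-d|}\Big).
\end{equation}
The present pair $d,s$ violates \eqref{major}, so the minimum is less than $x^{1/2}$. The main term in \eqref{key} is thus $O(\Delta)$ as well.
\end{proof}

\section{Proof of Propositions~\ref{finite} and~\ref{arch}}

\begin{proof}[Proof of Proposition~\ref{finite}]
Denote the function to be expanded by $f(n)$. The expansion holds with
\[ c_\chi=\frac1{\varphi(m)}\sum_{n\bmod m}f(n)\overline\chi(n), \]
and Parseval's identity gives $\sum_\chi|c_\chi|^2=1/\varphi(q)$.

The classes $u_j=1+jrq$, with $j$ taken modulo $q$, form a subgroup $U$ of $(\mathbb Z/m\mathbb Z)^\times$. It is the kernel of reduction modulo $rq$, so it has index $\varphi(rq)$. Since $u_j\equiv1\pmod q$ and $f$ is supported on $n\equiv a\pmod q$,
\[ f(u_jn)=f(n)\,e\Big(\frac{bjn}q\Big)=f(n)\,e\Big(\frac{abj}q\Big). \]
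Replacing $n$ by $u_jn$ in the definition of $c_\chi$, we find that
\[ c_\chi=e(abj/q)\,\overline\chi(u_j)\,c_\chi . \]
All the characters with $c_\chi\ne0$ therefore have the same restriction to $U$, and there are at most $\varphi(rq)$ of them. By Cauchy's inequality,
\[ \Big(\sum_\chi|c_\chi|\Big)^2\le\frac{\varphi(rq)}{\varphi(q)}\le r. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{arch}]
The argument is the usual one for Carlson's inequality. Fix a smooth function $\Phi$, supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Let $\kappa=z/X\le1$ and
\[ g(\sigma)=\Phi(\sigma)\,e\big(\eta X(e^{\kappa\sigma}-\kappa\sigma)\big). \]
On $[-1,2]$ the derivative of the phase is $\eta X\kappa(e^{\kappa\sigma}-1)\ll|\eta|z^2/X$. Thus $g\ll1$ and $g'\ll V$. Plancherel's theorem gives
\[ \int_{\mathbb R}|\hat g(\xi)|^2\dif\xi\ll1,\qquad\int_{\mathbb R}\xi^2|\hat g(\xi)|^2\dif\xi\ll V^2 . \]
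By Cauchy's inequality, the integrals of $|\hat g|$ over $|\xi|\le\Xi$ and over $|\xi|>\Xi$ are $O(\Xi^{1/2})$ and $O(V\Xi^{-1/2})$ respectively. The choice $\Xi=V$ shows that $\int|\hat g|\ll V^{1/2}$.

If $X\le u\le X+z$, then $u=Xe^{\kappa\sigma}$ with $0\le\sigma\le1$. By Fourier inversion,
\[ e(\eta u)=e(\eta X\kappa\sigma)g(\sigma)=\int_{\mathbb R}\hat g(\xi)\,e\big((\eta X\kappa+\xi)\sigma\big)\dif\xi=\int_{\mathbb R}\hat g(\xi)(u/X)^{it(\xi)}\dif\xi . \]
We take $w(\xi)=\hat g(\xi)X^{-it(\xi)}$.
\end{proof}

\section{Further Lemmas}

\begin{lemma}\label{et}
For finitely many weights $w_n\ge0$, any arc $I$ and any $K\ge1$,
\[ \sum_{\gamma n\in I}w_n-|I|\sum_nw_n\ll\frac1K\sum_nw_n+\sum_{h\le K}\frac1h\Big|\sum_nw_ne(h\gamma n)\Big| . \]
\end{lemma}

\begin{proof}
See \cite[Lemma 7]{BZ} for this weighted form of the Erd\H{o}s--Tur\'an inequality.
\end{proof}

We need the analogues of $E(x,q)$ for integers and for unweighted primes. Let
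\begin{align*}
E_0(x,q)&=\sup_{a,I,J}\Big|\#\{n\in J:\ n\equiv a\bmod q,\ \gamma n\in I\}-\frac{|I||J|}q\Big|,\\
E_1(x,q)&=\sup_{a,I,J}\Big|\#\{p\in J:\ p\equiv a\bmod q,\ \gamma p\in I\}-\frac{|I|}{\varphi(q)}\int_J\frac{\dif u}{\log u}\Big| .
\end{align*}
In $E_0$ all classes $a$ are allowed, and in $E_1$ we require $J\subset[2,x]$. Write $E^*=E+E_0+E_1$.

\begin{lemma}\label{single}
Let $\gamma$ be any real number, and suppose that $K\ge2$ and $qK^2\le x^{1/2}$. Then
\[ E^*(x,q)\ll\logl^3\Big(\frac x{qK}+Z\Big),\qquad\text{where}\quad Z=\max_{1\le j\le K^2}\min\Big(\frac xq,\frac1{\|jq\gamma\|}\Big). \]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{main} with $y=x$. Our hypothesis gives $\Delta\le x\logl^2/(qK)$. At $\theta=0$ we get $S(0)=|J|/\varphi(q)+O(\Delta)$.

Let $\theta=h\gamma$ with $1\le h\le K$. By \eqref{mainterm}, the main term, if there is one, is $O(x\logl/(qK))$ when $s>K$ and $O(Z\logl)$ when $s\le K$. Hence
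\[ S(h\gamma)\ll\logl^2\Big(\frac x{qK}+Z\Big). \]
Lemma~\ref{et} now gives the bound for $E$. It gives the bound for $E_0$ too, since the exponential sums are then geometric series of size $O(Z)$. Finally, removing higher prime powers and summing by parts, we have $E_1\ll E+x^{1/2}$, and $x^{1/2}\le x/(qK)$.
\end{proof}

\begin{lemma}\label{power}
Let $\nu<\infty$ and $\varepsilon>0$. There is $\delta=\delta(\nu,\varepsilon)>0$ such that
\[ E^*(x,q)\ll x^{1-\delta}/q\qquad\text{whenever }q^{1+\nu+\varepsilon}\le x . \]
\end{lemma}

\begin{proof}
Take $K=x^{2\delta}$. Since $q\le x^{1/(2+\varepsilon)}$, Lemma~\ref{single} applies if $\delta$ is small. We have $\|j\gamma\|\gg j^{-\nu-\varepsilon/2}$ for all $j\ge1$. Therefore
\[ qZ\ll q^{1+\nu+\varepsilon/2}K^{2\nu+\varepsilon}\le x^{1-2\delta}, \]
provided that $\delta$ is small in terms of $\nu$ and $\varepsilon$.
\end{proof}

We next quote the sieve results to be used. A finite set of integers is \emph{admissible} if it omits a class modulo every prime. Let $M_k$ be the supremum of
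\[ \sum_{i=1}^k\int\Big(\int F\dif u_i\Big)^2\prod_{j\ne i}\mathrm{d}u_j\bigg/\int F^2 \]
over nonzero smooth real functions $F$ supported on the simplex $u_i\ge0$, $\sum u_i\le1$. D. H. J. Polymath \cite{Pol} proved that
\begin{equation}\label{mk}
M_{54}>4,\qquad M_k\ge\log k-O(1).
\end{equation}

\begin{lemma}\label{bzsieve}
Fix $0<\vartheta<1/2$, $t\ge2$ and $k$ with $M_k>4t/\vartheta$. Let $N\to\infty$ through a sequence. For each $N$ suppose that we are given $q\le N$, a reduced class $a$ modulo $q$, a set $\mathcal A\subset[N,2N)$ contained in that class, a number $Y>0$, and an admissible set $\{h_1,\dots,h_k\}$ of nonnegative multiples of $q$. Assume that the primes which divide some $h_i-h_j$ $(i\ne j)$ but not $q$ are bounded.

Let $Y_i=(b_i+o(1))Y/\log N$ with constants $b_i\ge1/2$. For $(d,q)=1$, let $R_d$ be the maximum of the quantities
\[ \Big|\#\{n\in\mathcal A:\ n\equiv a'\bmod dq\}-\frac Y{dq}\Big| \]
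over $a'\equiv a\pmod q$, and of the quantities
\[ \Big|\#\{p\in\mathcal A\cap(\mathcal A+h_i):\ p\equiv a'\bmod dq\}-\frac{Y_i}{\varphi(dq)}\Big| \]
over $i\le k$ and $a'\equiv a\pmod q$ with $(a',d)=1$. If
\[ \sum_{\substack{d\le N^\vartheta\\(d,q)=1}}\tau_{3k}(d)R_d\ll\frac{Y}{q(\log N)^{k+1}}, \]
then for large $N$ the set $\mathcal A$ contains $t$ primes with diameter at most $\max|h_i-h_j|$.
\end{lemma}

\begin{proof}
Apply \cite[Theorem 1]{BZ} with $q_0=q$, $q_1=1$ and $b=1/2$, and with the indicator function of the primes as the only function $\varrho_g$.
\end{proof}

\begin{lemma}\label{maynard}
Fix $t\ge2$ and an admissible set $\{h_1,\dots,h_k\}$ with $M_k>4(t-1)$. There is $\vartheta<1/2$ such that the following holds for large $N$. Let $W$ be the product of the primes up to $\log\log\log N$. There are a class $n_0$ modulo $W$ and real numbers $\lambda_{d_1,\dots,d_k}\ll(\log N)^k$, vanishing unless $d_1\cdots d_k$ is squarefree, coprime to $W$ and at most $N^{\vartheta/2}$, such that
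\begin{equation}\label{sieve}
\sum_{\substack{N\le n<2N\\ n\equiv n_0\bmod W}}\Big(\#\{i:\ n+h_i\text{ prime}\}-(t-1)\Big)\Big(\sum_{d_i\mid n+h_i\ \forall i}\lambda_{d_1,\dots,d_k}\Big)^2\ge N .
\end{equation}
\end{lemma}

\begin{proof}
Take the weights of \cite[Proposition 4.1]{May}, with $\vartheta M_k>2(t-1)$ and a nearly extremal $F$. By that proposition and the Bombieri--Vinogradov theorem, the sum is $\gg\varphi(W)^kW^{-k-1}N(\log N)^k$, which exceeds $N$ for large $N$. The bound for $\lambda$ is \cite[(5.9)]{May}.
\end{proof}

\begin{lemma}\label{admissible}
Every set of $355$ integers has an admissible subset of size $54$. For $k\ge2$ and a suitable absolute constant $C$, every set of at least $Ck\log k$ integers has an admissible subset of size $k$.
\end{lemma}

\begin{proof}
For each prime $p\le k$ in increasing order, delete a least populated class modulo $p$. Out of $n$ elements, at least $n-[n/p]$ survive this step, and this bound is nondecreasing in $n$. Any $k$ final survivors form an admissible set. Mertens' theorem gives the second assertion. For the first, the successive lower bounds for $p=2,3,\dots,53$ are
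\[ 178,\ 119,\ 96,\ 83,\ 76,\ 71,\ 67,\ 64,\ 62,\ 60,\ 59,\ 58,\ 57,\ 56,\ 55,\ 54. \qedhere \]
\end{proof}

\section{Proof of Theorems~\ref{bv} and~\ref{three}}

\begin{proof}[Proof of Theorem~\ref{bv}]
We prove the theorem with $E^*$ in place of $E$. Take $K=\logl^{A+4}$, so that Lemma~\ref{single} applies to every $q$ in the sum. The terms $x\logl^3/(qK)$ add up to $O(x\logl^{-A})$.

For the remaining terms we use the standard estimate \cite[Lemma 2.2]{Va}
\[ \sum_{n\le U}\min\Big(\frac Tn,\frac1{\|n\gamma\|}\Big)\ll\Big(\frac Tr+U+r\Big)\log(2Ur)\qquad(1\le U\le T), \]
valid when $|\gamma-b/r|\le r^{-2}$ and $(b,r)=1$. Writing $n=jq$, we bound their total by
\[ \logl^3\sum_{j\le K^2}\ \sum_{n\le jx^{1/2}}\min\Big(\frac{jx}n,\frac1{\|n\gamma\|}\Big)\ll\logl^4K^4\Big(\frac xr+x^{1/2}+r\Big)\ll x\logl^{4A+20-B}. \]
The last expression is $x\logl^{-A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
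Take $x=y=N$, $J=[0,N]$ and $K=N^{1/4}q^{-1/2}\ge1$, so that $\Delta=N\logl^2/(qK)$. Let $S_i$ and $c_i$ denote $S$ and $c$ with $a=a_i$. The sum to be evaluated is
\[ \int_0^1S_1(\theta)S_2(\theta)S_3(\theta)e(-N\theta)\dif\theta . \]
For $s\le K$ and $d$ modulo $qs$ with $(d,s)=1$, let $\mathfrak M(d,s)$ be the arc
\[ |sq\theta-d|\le Kq/N . \]
These arcs are disjoint modulo $1$, since $2K^2q/N=2N^{-1/2}<1$. On each of them \eqref{major} holds. Define $T_i(\theta)=c_i(d,s)v(\theta-d/(qs))$ on $\mathfrak M(d,s)$, and $T_i(\theta)=0$ outside all the arcs.

Outside the arcs, any pair satisfying \eqref{major} has $s>K$ or $|sq\theta-d|>Kq/N$. Theorem~\ref{main} and \eqref{mainterm} thus give $S_i-T_i\ll\Delta$ on the whole circle. By Parseval's identity and the Brun--Titchmarsh inequality,
\[ \int_0^1|S_i|^2\ll\frac{N\logl}{\varphi(q)},\qquad\int_0^1|T_i|^2\le\sum_{s\le K}\frac{q\varphi(s)N}{\varphi(q)^2\varphi(s)^2}\ll\frac{qN\logl}{\varphi(q)^2}. \]
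We replace the $S_i$ by the $T_i$ one at a time. By Cauchy's inequality the total error is
\[ \ll\frac{\Delta qN\logl}{\varphi(q)^2}\le\frac{qN^2}{\varphi(q)^3}\cdot\frac{\logl^3}K, \]
which is acceptable.

Only $s$ coprime to $q$ contribute to the new integral. For these, \eqref{recip} and the congruence $a_1+a_2+a_3\equiv N\pmod q$ give
\[ c_1(d,s)c_2(d,s)c_3(d,s)\,e\Big(-\frac{Nd}{qs}\Big)=\frac{\mu(s)}{\varphi(q)^3\varphi(s)^3}\,e\Big(-\frac{Nd\bar q}s\Big). \]
The last exponential sums over $d$ to $q\,\mathfrak c_s(N)$, where $\mathfrak c_s$ is the Ramanujan sum. Also, by Fourier inversion and the bound $|v(\eta)|\le|\eta|^{-1}$,
\[ \int_{|\eta|\le K/(sN)}v(\eta)^3e(-N\eta)\dif\eta=\frac{N^2}2+O\Big(\frac{s^2N^2}{K^2}\Big). \]
The new integral is therefore
\[ \frac{qN^2}{2\varphi(q)^3}\sum_{\substack{s\le K\\(s,q)=1}}\frac{\mu(s)\mathfrak c_s(N)}{\varphi(s)^3}\Big(1+O\Big(\frac{s^2}{K^2}\Big)\Big). \]
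We have $|\mathfrak c_s(N)|\le\varphi(s)$ and $\sum_{s\le U}(s/\varphi(s))^2\ll U$. So dropping the $O$-term and extending the sum to infinity changes the sum by $O(1/K)$. The Euler product of the completed sum is $\mathfrak S$.
\end{proof}

\section{Proof of Theorems~\ref{linnik} and~\ref{gaps}}

\begin{proof}[Proof of Theorem~\ref{linnik}]
The asymptotic formula in (ii) follows from \eqref{member} and Lemma~\ref{power} with $x=N$, after decreasing $\delta$. It implies that $P(q)\ll q^{1+\nu+\varepsilon}$ when $\nu<\infty$. Together with \eqref{lower}, this evaluates the upper limit in (i). When $\nu=\infty$, \eqref{lower} alone suffices.

Suppose that $\alpha$ has bounded partial quotients, so that $\|j\gamma\|\gg1/j$. In Lemma~\ref{single} take $K=x^{1/4}q^{-1/2}$. Then $Z\ll qK^2=x^{1/2}$ and
\[ E(x,q)\ll\frac xq\Big(\frac{q^2\logl^{12}}x\Big)^{1/4}. \]
The higher prime powers and the integers $n\le\beta$ contribute $O(x^{1/2})$, which obeys the same bound. Let $x=Cq^2(\log2q)^{12}$ with $C$ large in terms of $\alpha$ and $\beta$. The errors are then smaller than the main term $\gamma x/\varphi(q)$, and so $P(q)\le x$.

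It remains to find the clusters in (ii). Put
\[ \vartheta=\frac1{1+\nu+\varepsilon/2}-\frac1{1+\nu+\varepsilon}. \]
By \eqref{mk} we can fix $k$ with $M_k>4t/\vartheta$. Let $G=2\alpha k\cdot k!$ and $C_1=k\cdot k!\,G$. Suppose that the assertion fails along a sequence of triples $(N,q,a)$ with $N\to\infty$.

By Dirichlet's theorem there is a natural number $g\le G$ with $\|gq\gamma\|\le1/G$. Set
\[ h_i=i\cdot k!\,gq\qquad(1\le i\le k). \]
This set is admissible and has diameter at most $C_1q$. Every prime that divides a difference $h_i-h_j\ne0$ but not $q$ is at most $G$. Moreover $\|h_i\gamma\|\le\gamma/2$. Hence $I_i=I_0\cap(I_0+h_i\gamma)$ consists of at most two arcs, of total length $l_i\in[\gamma/2,\gamma]$. Passing to a subsequence, we may assume that $l_i/\gamma\to b_i\ge1/2$ for each $i$.

Let $\mathcal A$ be the set of $n\in\bea\cap[N,2N)$ with $n\equiv a\pmod q$. Then
\[ \mathcal A\cap(\mathcal A+h_i)=\{n\in[N+h_i,2N):\ n\equiv a\bmod q,\ \gamma n\in I_i\}. \]
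In Lemma~\ref{bzsieve} take
\[ Y=\gamma N,\qquad Y_i=l_i\int_{N+h_i}^{2N}\frac{\dif u}{\log u}=\frac{(b_i+o(1))Y}{\log N}, \]
where we have used $h_i\ll q\le N^{1/2}$. We then have $R_d\le2E^*(2N,dq)$. For $d\le N^\vartheta$, the choice of $\vartheta$ ensures that $(dq)^{1+\nu+\varepsilon/2}\le N$. Lemma~\ref{power}, with $\varepsilon/2$ in place of $\varepsilon$, gives some $\delta'>0$ for which
\[ \sum_{\substack{d\le N^\vartheta\\(d,q)=1}}\tau_{3k}(d)R_d\ll\frac{N^{1-\delta'}}q\sum_{d\le N}\frac{\tau_{3k}(d)}d\ll\frac{N^{1-\delta'/2}}q . \]
Lemma~\ref{bzsieve} now produces $t$ primes in $\mathcal A$ with diameter at most $C_1q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gaps}]
Let $k$ and $L$ be such that $M_k>4(t-1)$ and every set of $L$ integers has an admissible subset of size $k$. By \eqref{mk} and Lemma~\ref{admissible}, we may take $k=54$ and $L=355$ when $t=2$, and $L\le C_2te^{4t}$ in general.

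The integers $[\alpha j]$ with $0\le j<L$ are distinct. Choose an admissible set $\{h_1,\dots,h_k\}$ among them, and put
\[ \rho=1-\max_{0\le j<L}\{\alpha j\}>0,\qquad I=(\gamma\beta-\gamma\rho,\gamma\beta]. \]
If $n>\beta$ and $\gamma n\in I\pmod1$, then $n\le\alpha m+\beta<n+\rho$ for some $m\ge1$. For this $m$,
\[ [\alpha(m+j)+\beta]=n+[\alpha j]\qquad(0\le j<L). \]
It is therefore enough to find $n\in[N,2N)$ with $\gamma n\in I$ for which at least $t$ of the $n+h_i$ are prime.

Let $x=3N$ and $A=9k^2+4k+3$, and suppose that \eqref{approx} holds. This is the case when $N=r^2$ and $r$ is the denominator of a sufficiently late convergent to $\gamma$. If $\nu<\infty$, it is the case for every large $N$. Denote the sum in \eqref{sieve} by $\Sigma$, and the same sum restricted to $\gamma n\in I$ by $\Sigma_I$.

Expand the square in both sums. For a pair of tuples $(d_i)$ and $(e_i)$, the conditions on $n$ are
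\[ n\equiv n_0\pmod W,\qquad[d_i,e_i]\mid n+h_i\quad(1\le i\le k), \]
where $[d_i,e_i]$ is the least common multiple. For large $N$, every prime dividing a difference $h_i-h_j\ne0$ divides $W$. So the conditions are inconsistent unless the $[d_i,e_i]$ are pairwise coprime. In that case they define one class modulo
\[ q=W\prod_i[d_i,e_i]\le WN^\vartheta , \]
and each $q$ arises from at most $\tau_{3k}(q)$ pairs.

In such a class, the number of $n\in[N,2N)$ with $\gamma n\in I$ differs from $|I|$ times the unrestricted number by at most $2E_0(x,q)$. If we count only those $n$ with $p=n+h_i$ prime, the restriction becomes $\gamma p\in I+\gamma h_i$, and the difference is at most $2E_1(x,q)$. Here a class for $p$ that is not reduced contributes nothing to either count, because $p>q$. Thus
\[ \Sigma_I-|I|\Sigma\ll\logl^{2k}\sum_{q\le WN^\vartheta}\tau_{3k}(q)E^*(x,q). \]

We apply Cauchy's inequality, the trivial bound $E^*(x,q)\ll x\logl/q$, and Theorem~\ref{bv} in the form proved for $E^*$. Since $\vartheta<1/2$, the right-hand side is
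\[ \ll\logl^{2k}\Big(x\logl\sum_{q\le x}\frac{\tau_{3k}(q)^2}q\Big)^{1/2}\big(x\logl^{-A}\big)^{1/2}\ll x\logl^{2k+(9k^2+1-A)/2}=x\logl^{-1}. \]
As $\Sigma\ge N$ and $|I|$ is fixed, $\Sigma_I$ is positive for large $N$. Some $n$ counted in $\Sigma_I$ therefore has at least $t$ primes among $n+h_1,\dots,n+h_k$.
\end{proof}

\end{document}
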